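# Wiener's test for Lévy processes and their perpetual integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known general criteria for finiteness of $\int^\infty f(X_t)\,dt$ ask for the existence of a transient exceptional set, and give no way to recognise one. We prove capacity tests that decide both questions. The main result is Wiener's test, in terms of the level sets of the Green function, for every Lévy process whose heat kernel satisfies on-diagonal doubling. It holds for integrals and for sets, at infinity and at the starting point, in space and in space-time. No symmetry, Green function estimate or classical Harnack inequality is assumed. The key step is a Harnack inequality along the sample path, which is equivalent to doubling. Without doubling Wiener's test can fail, and we give a series test valid for every Lévy process.

## 1. Introduction

### Previous results

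Let $X$ be a real Lévy process drifting to $+\infty$, and let $f\ge0$. Erickson and Maller [EM] decided the finiteness of $\int^\infty f(X_t)dt$ for monotone $f$. Döring and Kyprianou [DK] showed that it is equivalent to $\int^\infty f(x)dx<\infty$ when $X$ has a finite mean and local times.

Kolb and Savov [KS], following Batty's work on Brownian motion [Ba] (see also [GH]), treated general $X$. The integral is finite exactly when $f$ is integrable against the potential measure outside *some* transient set. Baguley, Döring and Kyprianou [BDK] extended this to measurable $f$ and transient Markov processes. Their local version uses thin sets.

Taking $f$ to be infinite on an open set and zero elsewhere shows what these criteria leave open: which sets are transient, and which are thin? The classical answer is Wiener's test. It is known in the following settings.

* Simple random walk [IM], and centred walks with finite variance [U].
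* Processes whose Green function satisfies Harnack-type comparisons [La], or is comparable to a doubling function of a metric [Ha].
* Nonlocal operators with kernels comparable to that of the fractional Laplacian [KLL].
* In space-time, the heat equation [EG], diffusive random walks [FU], and recently Kolmogorov diffusions [Ga]. See [JKL] for related criteria under Gaussian bounds.

For arbitrary countable Markov chains there is also a criterion by asymptotic Martin capacity [BPP]. It is a global variational condition, not a series of ordinary capacities.

The usual hypotheses fail already for stable processes: the Green function can be infinite along rays, and the Harnack inequality can be false [BS].

### Notation

Let $\mathbb G$ be $\mathbb R^d$ or $\mathbb Z^d$, with Lebesgue or counting measure. Let $X$ be a Lévy process on $\mathbb G$ started at $0$. On $\mathbb Z^d$ we assume that its jumps generate the group. Write $Ee^{i\xi\cdot X_t}=e^{-t\Psi(\xi)}$ and $\psi=\operatorname{Re}\Psi$, and set
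$$\phi(t)=(2\pi)^{-d}\int e^{-t\psi(\xi)}d\xi ,$$
where the integral is over $\mathbb R^d$ or $[-\pi,\pi]^d$. The doubling condition is
$$\phi(t)\le D\,\phi(2t)<\infty\qquad\text{for all }t>0. \tag{D}$$
Under (D), $X_t$ has a density $p_t(x)$, jointly continuous for $t>0$, and $\phi(2t)=\int p_t^2\le\sup p_t\le\phi(t)$.

On $\mathbb R^d$, a change of variables shows that (D) holds if $\psi>0$ off the origin and $\psi(\lambda\xi)\ge2\psi(\xi)$ for some $\lambda>1$ and all $\xi$. This covers all nondegenerate stable processes, with any spectral measure and any drift, and independent sums of them. On $\mathbb Z^d$, (D) holds whenever $\psi$ is comparable near $0$ to a regularly varying function of $|\xi|$ of positive index. This covers all walks with finite variance and all walks attracted to a nondegenerate stable law.

We treat two transient Lévy processes $Y$ together. Under (D) each has a lower semicontinuous Green function $g$.

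* **Spatial case:** $Y=X$, assumed transient, and $g(x)=\int_0^\infty p_t(x)dt$.
* **Space-time case:** $Y_t=(t,X_t)$ on $\mathbb R\times\mathbb G$, and $g(t,x)=p_t(x)1_{t>0}$.

Functions $f$ are Borel with values in $[0,\infty]$. Put $I(f)=\int_0^\infty f(Y_t)dt$ and $Uf(y)=E_yI(f)$. Call $w$ *admissible for $f$* if $0\le w\le f$ and $Uw\le1$ everywhere. Define
$$\mathcal C(f)=\sup_w\int w,\qquad \Gamma(f)=\sup_w Uw(0),$$
with suprema over admissible $w$. These definitions do not need (D). The quantity $\mathcal C(f)$ is the analogue for functions of the usual capacity $\operatorname{Cap}(A)$ of a set.

We write $\int^\infty<\infty$ if $\int_T^\infty<\infty$ for some $T$, and $\int_{0+}<\infty$ if $\int_0^T<\infty$ for some $T>0$. A set is *recurrent* if $Y$ a.s. visits it at arbitrarily large times. The origin is *regular* for a set if $Y$ a.s. visits it at arbitrarily small positive times. All the events involved have probability $0$ or $1$, by Theorem 3.

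### Results

**Theorem 1 (Wiener's test).** *Assume (D). In either case, let $f\ge 0$ be a Borel function and $A$ a Borel set.*

*(a) Exclude the spatial case with $d=1$ and $E|X_1|<\infty$. Then*
$$\int^\infty f(Y_t)\,dt<\infty\ \text{ a.s.}\iff\int_0^1\mathcal C\big(f1_{\{g>s\}}\big)\,ds<\infty,$$
$$A\text{ is recurrent}\iff\int_0^1\operatorname{Cap}\big(A\cap\{g>s\}\big)\,ds=\infty .$$

*(b) Suppose $g$ is unbounded, that is, points are polar. Then*
$$\int_{0+}f(Y_t)\,dt<\infty\ \text{ a.s.}\iff\int_1^\infty\mathcal C\big(f1_{\{g>s\}}\big)\,ds<\infty,$$
$$0\text{ is regular for }A\iff\int_1^\infty\operatorname{Cap}\big(A\cap\{g>s\}\big)\,ds=\infty .$$

Since $EI(f)=\int_0^\infty\|f1_{\{g>s\}}\|_{L^1}ds$, the almost sure test is the first-moment test with the $L^1$ norm replaced by capacity. The excluded cases are those in which $g(Y_t)$ does not tend to $0$ as $t\to\infty$, or to $\infty$ as $t\downarrow0$. The first of them is settled by Theorem 4.

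For space-time Brownian motion, the statement about sets in (b) is the Evans–Gariepy theorem. To my knowledge Theorem 1 is new even for stable processes with general spectral measure, and for the fractional heat operator $\partial_t+(-\Delta)^{\alpha/2}$. Its main ingredient is the following inequality.

**Theorem 2 (pathwise Harnack inequality).** *Under (D) there are $b,C>0$, depending only on $D$, such that whenever $p_t(z)>0$,*
$$E\sup_{0\le u<t}\Big(\frac{p_t(z)}{p_{t+u}(z+X_u)}\Big)^{b}\le C .$$
*Conversely, if $\phi$ is finite, such an inequality implies (D).*

The next two theorems do not assume (D).

**Theorem 3 (all Lévy processes).** *Let $X$ be arbitrary and $Y_t=(t,X_t)$. Put $f_j(t,x)=f(t,x)1_{[2^j,2^{j+1})}(t)$. Then $\int^\infty f(t,X_t)dt$ a.s. converges or a.s. diverges, according as $\sum_{j\ge0}\Gamma(f_j)$ converges or diverges.*

*A Borel set $A$ is visited at arbitrarily large times with probability $0$ or $1$, according as $\sum_{j\ge0}P(Y\text{ visits }A\text{ during }[2^j,2^{j+1}))$ converges or diverges. Both statements hold at $0+$ with sums over $j<0$.*

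**Theorem 4 (the line).** *Let $d=1$ and $Y=X$.*

*(a) Suppose $0<EX_1<\infty$ and the law of some $X_T$ is not singular. Then $\int^\infty f(X_t)dt<\infty$ a.s. if and only if $\sum_{n\ge0}\mathcal C(f1_{[n,n+1)})<\infty$.*

*(b) Suppose $X$ is any nonzero subordinator. Then $\int^\infty f(X_t)dt<\infty$ a.s. if and only if $\sum_{n\ge0}\Gamma(f1_{[2^n,2^{n+1})})<\infty$.*

If the potential measure has a density bounded by $M$, then $\min(\int f,1/M)\le\mathcal C(f)\le\int f$. In that case (a) reduces to the test of [DK].

**Theorem 5 (doubling cannot be dropped).** *There are a compound Poisson subordinator on $\mathbb Z$ with infinite mean and a non-recurrent set $A$ such that $\int_0^1\operatorname{Cap}(A\cap\{g>s\})ds=\infty$.*

### Classical facts used

We use the following facts about transient Lévy processes; see [BG, Ch. VI] and [PS1, PS2].

**(F1) Maximum principle.** If $w\ge0$ and $Uw\le1$ on $\{w>0\}$, then $Uw\le1$ everywhere. The same holds for the potential operator $\hat U$ of $-Y$, and $\int v\,Uw=\int w\,\hat Uv$. For compact $K$, the function $U1_K$ is bounded.

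**(F2) Equilibrium measures.** Assume (D). Each compact set $K$ carries a measure $\mu_K$ of mass $\operatorname{Cap}(K)$ such that, for every $y$,
$$P_y(Y_t\in K\text{ for some }t>0)=\int g(x-y)\,\mu_K(dx).$$
Cap is a Choquet capacity. Capacities and hitting probabilities of Borel sets are suprema over compact subsets.

**(F3) Renewal theorem.** Suppose $X$ is transient and not confined to a proper closed subgroup. Then $U1_K$ vanishes at infinity for compact $K$, unless $d=1$ and $E|X_1|<\infty$. If $d=1$ and $0<EX_1<\infty$, the expected time spent in $(x-1,x]$ tends to $1/EX_1$ as $x\to+\infty$.

We also use Hoeffding's inequality [Ho]. The average of $m$ zero-one variables, independent or sampled without replacement, exceeds its mean by $\varepsilon$ or more with probability at most $e^{-2m\varepsilon^2}$. The same bound holds for the lower tail.

## 2. The test for all Lévy processes

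**Lemma 1.** *For any transient $Y$ and initial law $\rho$, with suprema over $w$ admissible for $f$,*
$$\tfrac38\sup_wE_\rho I(w)\le E_\rho[1\wedge I(f)]\le2\sup_wE_\rho I(w).$$

*Proof.* For admissible $w$, the Markov property gives
$$E_\rho I(w)^2=2E_\rho I(w\,Uw)\le2E_\rho I(w).$$
The lower bound now follows from $1\wedge x\ge x/2-x^2/16$.

For the upper bound, monotone convergence lets us take $f$ bounded with compact support. Put $w(y)=f(y)E_ye^{-I(f)}$. Then
$$Uw(y)=E_y\int_0^\infty f(Y_t)\,e^{-\int_t^\infty f(Y_u)du}\,dt=1-E_ye^{-I(f)} .$$
So $w$ is admissible, and we conclude with $1\wedge x\le2(1-e^{-x})$. ∎

**Proof of Theorem 3.** Let $V_j\in[0,1]$ depend only on $(X_t)_{2^j\le t\le2^{j+1}}$. For $j<k$ put $s=2^{j+1}$ and $t=2^k=Ns$. By the Markov property, $E[V_k\mid\mathcal F_t]=F(X_t)$ for some function $F$.

Condition $F(X_t)-EV_k$ separately on each of the $N$ increments of length $s$. The resulting variables are orthogonal and identically distributed. Bessel's inequality therefore gives
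$$\operatorname{Var}E[V_k\mid\mathcal F_s]\le N^{-1}\operatorname{Var}V_k .$$
This is the simplest case of the maximal correlation inequality of Dembo, Kagan and Shepp [DKS]. It yields
$$|\operatorname{Cov}(V_j,V_k)|\le2^{-(k-j-1)/2}\sqrt{EV_j\,EV_k}.$$
Hence $\operatorname{Var}\sum_{j\in J}V_j\le8\sum_{j\in J}EV_j$ for every finite $J\subset\mathbb Z$.

By Chebyshev's inequality, a sum of the $V_j$ diverges a.s. if the sum of their expectations diverges. Otherwise it converges a.s. For integrals, apply this to $V_j=1\wedge I(f_j)$ and use Lemma 1. For sets, apply it to the indicators of visits to $A$. ∎

We record the form needed later. Put $I_j(f)=\int_{2^j}^{2^{j+1}}f(Y_t)dt$. In both the spatial and the space-time case,
$$\int^\infty f(Y_t)dt<\infty\ \text{ a.s.}\iff\sum_{j\ge0}E[1\wedge I_j(f)]<\infty. \tag{1}$$
The same holds at $0+$ with the sum over $j<0$.

## 3. The pathwise Harnack inequality

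In this section (D) holds, and $c,C$ denote positive constants depending only on $D$. Put
$$\theta=\frac1{8D},\qquad\gamma=\log_2D,\qquad\beta=3\gamma+1 .$$
Then $\phi(t)\le D\lambda^\gamma\phi(\lambda t)$ for $\lambda\ge1$. Define
$$K_\delta=\{p_\delta\ge4\theta\phi(\delta)\},\qquad a_\delta=p_\delta1_{K_\delta}.$$
Call an increment over a time interval of length $\delta$ *good* if it lies in $K_\delta$. We have $Ep_\delta(X_\delta)=\phi(2\delta)\ge8\theta\phi(\delta)$ and $p_\delta\le\phi(\delta)$. So an increment is good with probability at least $4\theta$.

The idea is to condition on $X_t=z$ and find the finest scale at which good increments are scarce. At a slightly finer scale, a good increment can absorb the future displacement at polynomial cost. At the scale itself, the future supplies good increments that the past lacks, and this gives an exponential gain.

**Lemma 2.** *For $x\in K_T$ and $s>0$,*
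$$P\Big(\inf_{0\le u\le s}p_{T+u}(x+X_u)<2\theta\phi(T)\Big)\le C\sqrt{s/T}.$$

*Proof.* Put $N_u(\xi)=e^{-i\xi\cdot X_u-u\Psi(\xi)}$. Fourier inversion gives
$$|p_{T+u}(x+X_u)-p_T(x)|\le(2\pi)^{-d}\int e^{-T\psi}\,|N_u-1|\,d\xi .$$
The process $M_u=e^{2u\psi}N_u$ is a martingale with $E|M_s-1|^2=e^{2s\psi}-1$, and $|N_u-1|\le|M_u-1|+2u\psi$. Use Doob's inequality when $s\psi\le1$, and $|N_u|\le1$ otherwise. This gives $E\sup_{u\le s}|N_u-1|\le C\sqrt{s\psi}$.

Since $\sqrt v\,e^{-v}\le e^{-v/2}$, it follows that
$$E\sup_{u\le s}|p_{T+u}(x+X_u)-p_T(x)|\le C\sqrt{s/T}\,\phi(T/2).$$
Now apply (D) and Markov's inequality. ∎

**Lemma 3.** *For a finite measure $\nu$, $s_0\ge0$ and $R>0$,*
$$P\big(\nu*p_{s-s_0}(X_s)>R\,p_s(X_s)\text{ for some }s>s_0\big)\le\|\nu\|/R .$$

*Proof.* By right-continuity it suffices to consider finitely many times $s_1<\dots<s_k$. Let $B_i=\{\nu*p_{s_i-s_0}>Rp_{s_i}\}$. Let $e_i(x)$ be the probability that the process started from $x$ at time $s_i$ is outside $B_j$ at time $s_j$ for all $j>i$.

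Decompose according to the last index $i$ with $X_{s_i}\in B_i$. The probability in question is
$$\sum_i\int_{B_i}p_{s_i}e_i\le R^{-1}\sum_i\int_{B_i}(\nu*p_{s_i-s_0})\,e_i .$$
The last sum is the total mass of disjoint events for the process started from $\nu$ at time $s_0$. So it is at most $\|\nu\|$. ∎

Given $\delta$, let $r_m$ be the density of $X_{2m\delta}$ on the event that fewer than $3\theta m$ of its $m$ increments of length $2\delta$ are good. Hoeffding's inequality gives $\int r_m\le e^{-2\theta^2m}$.

**Lemma 4.** *Let $x\in K_\delta$ and let $L\ge1$ be an integer. With probability at least $1-CL^{-c}$, both of the following hold:*
$$p_{\delta+u}(x+X_u)\ge L^{-1}(1+u/\delta)^{-\beta}\phi(\delta)\quad\text{for all }u\ge0, \tag{2}$$
$$r_m*p_{\delta+u-2m\delta}(x+X_u)\le\tfrac12\,p_{\delta+u}(x+X_u)\quad\text{for all }m\ge L,\ u\ge2m\delta. \tag{3}$$

*Proof.* We may assume that $L$ is large.

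*Step 1.* We show that (2) and (3), with $X_{\delta+u}$ in place of $x+X_u$, fail with probability at most $CL^{-1/\beta}$. For (3), Lemma 3 gives the bound $2\sum_{m\ge L}e^{-2\theta^2m}$, which suffices.

For (2), take $R\ge1$ and an integer $i\ge0$. Put $S=2^{i+1}\delta$ and $T=4^iR^2S$. Choose $x_T\in K_T$, and let $\nu$ have density $p_T(x_T+\cdot)$. By Lemmas 2 and 3, outside an event of probability $C/(2^iR)$, we have for all $0<s\le S$
$$2\theta\phi(T)\le p_{T+s}(x_T+X_s)=\nu*p_s(X_s)\le2^iR\,p_s(X_s).$$
For $2^i\delta\le s\le S$ this gives $p_s(X_s)\ge cR^{-\beta}(s/\delta)^{-\beta}\phi(\delta)$. Sum the exceptional probabilities over $i$ and take $R=(cL)^{1/\beta}$.

*Step 2.* Let $0<\eta\le1$. Let $F$ be the event that $p_{\delta+u}(x+X_u)\ge2\theta\phi(\delta)$ for all $u\le\eta\delta$. By Lemma 2, $P(F^c)\le C\sqrt\eta$. On $F$, (2) holds for $u\le\eta\delta$.

The density of $x+X_{\eta\delta}$ on $F$ is at most
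$$\phi(\eta\delta)\,1\{p_{(1+\eta)\delta}\ge2\theta\phi(\delta)\}\le C\eta^{-\gamma}p_{(1+\eta)\delta}.$$
By the Markov property, the law of $(x+X_u)_{u\ge\eta\delta}$ on $F$ is at most $C\eta^{-\gamma}$ times the law of $(X_{\delta+u})_{u\ge\eta\delta}$. By Step 1, the total failure probability is at most $C\sqrt\eta+C\eta^{-\gamma}L^{-1/\beta}$. Choose $\eta$ with $\eta^{\gamma+1/2}=L^{-1/\beta}$. ∎

For $n\ge2$, let $\nu_n$ be the density of $X_{2(n-1)\delta}$ on the event that at most $\theta n$ of its $n-1$ increments of length $2\delta$ are good. The next lemma is the exponential gain.

**Lemma 5.** *For $1\le m\le n-1$,*
$$\nu_n*(p_{2m\delta}-r_m)\le e^{-\theta^2m/2}\,p_{2(n-1+m)\delta}.$$

*Proof.* Consider $N=n-1+m$ increments of length $2\delta$. Let $j$ count the good ones among the first $n-1$, and let $i$ count those among the last $m$. The left side is the density of their sum on the event $\{j\le\theta n,\ i\ge3\theta m\}$. On this event,
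$$\frac im-\frac{i+j}N=\frac{n-1}N\Big(\frac im-\frac j{n-1}\Big)\ge\frac\theta2 .$$
Given $i+j$, the set of good indices is uniformly distributed. It is also independent of the sum, because convolution is commutative. Hoeffding's inequality for sampling without replacement bounds the conditional probability of the event by $e^{-\theta^2m/2}$. ∎

**Proof of Theorem 2.** Fix $t$ and put $\delta_k=2^{-k}t$ for $k\ge1$. Call scale $k$ *poor* if at most $\theta2^k$ of the $2^k$ consecutive increments of length $\delta_k$ in $[0,t]$ are good. By Hoeffding and Borel–Cantelli, a.s. only finitely many scales are poor.

Let $\kappa$ be the least $k\ge1$ such that no scale $\ge k$ is poor. Let $\pi_k$ be the density of $X_t$ on $\{\kappa=k\}$. Then, almost everywhere,
$$\sum_k\pi_k=p_t,\qquad\sum_{i\le k}\pi_i\le\theta^{-1}p_{t-\delta_k}*a_{\delta_k},\qquad\pi_k\le\theta^{-1}\sigma_k*a_{\delta_k}\quad(k\ge2). \tag{4}$$
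Here $\sigma_k=\nu_n*p_{\delta_k}$, where $\nu_n$ is formed with $\delta=\delta_k$ and $n=2^{k-1}$.

To prove the second relation, bound $1_{\kappa\le k}$ by $(\theta2^k)^{-1}$ times the sum of the indicators of goodness at scale $k$. For the third, note that on $\{\kappa=k\}$ scale $k-1$ is also poor. So each indicator may be multiplied by that of the event that at most $\theta n$ of the $n-1$ disjoint increments of scale $k-1$ are good.

Fix $z$ with $p_t(z)>0$ at which (4) holds for all $k$. Let $h$ be the least index with $\sum_{i\le h}\pi_i(z)\ge p_t(z)/2$. Then $\sum_{i\ge h}\pi_i(z)>p_t(z)/2$. Hence some $k=h+l$, with $l\ge0$, satisfies
$$\pi_k(z)\ge2^{-l-2}p_t(z). \tag{5}$$

We use Lemma 4 in an averaged form. Given a finite measure on $K_\delta$, with probability at least $1-CL^{-c}$ the points $x$ satisfying (2) and (3) carry at least half its mass. This follows from Fubini's theorem and Markov's inequality.

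*Short times.* Apply this with $\delta=\delta_h$ to the measure $p_{t-\delta_h}(z-x)a_{\delta_h}(x)dx$. By (4) its mass is at least $\theta p_t(z)/2$. Since $a_{\delta_h}\le\phi(\delta_h)$, we obtain, for all $u\le2L\delta_h$,
$$p_{t+u}(z+X_u)=\int p_{t-\delta_h}(z-x)\,p_{\delta_h+u}(x+X_u)\,dx\ge cL^{-1-\beta}p_t(z).$$
If $h=1$, this covers all $u<t$.

*Long times.* Let $h\ge2$, and put $\delta=\delta_k$ and $n=2^{k-1}$. Apply the averaged form to $\sigma_k(z-x)a_\delta(x)dx$. By (4) and (5) its mass is at least $\theta2^{-l-2}p_t(z)$.

For $2L\delta_h\le u<t$ put $m=\lfloor u/(2\delta)\rfloor$, so that $L2^l\le m\le n-1$. Convolve the inequality of Lemma 5 with $p_\delta*p_{\delta+u-2m\delta}$, and then use (3) and (2). This gives
$$\begin{aligned}
p_{t+u}(z+X_u)&\ge e^{\theta^2m/2}\int\sigma_k(z-x)\,\big(p_{\delta+u}-r_m*p_{\delta+u-2m\delta}\big)(x+X_u)\,dx\\
&\ge c\,\frac{e^{\theta^2m/2}}{L2^l(2m+3)^\beta}\,p_t(z)\ \ge\ c\,p_t(z).
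\end{aligned}$$
The integrand is nonnegative, so the other points $x$ could be discarded. The last step uses $L2^l\le m$.

Combining the two ranges, for every integer $L\ge1$,
$$P\Big(\inf_{u<t}p_{t+u}(z+X_u)<cL^{-1-\beta}p_t(z)\Big)\le CL^{-c}.$$
This gives the moment bound, with small $b$, for almost every $z\in\{p_t>0\}$. The supremum in the theorem is lower semicontinuous in $z$, so Fatou's lemma extends the bound to every such $z$.

For the converse, take $z$ maximising $p_t$ and $u=t/2$. This gives $\sup p_t\le C^{1/b}\sup p_{3t/2}$. Iterating and using $\phi(2t)\le\sup p_t\le\phi(t)$ gives (D). ∎

## 4. Proof of Wiener's test

Assume (D). Constants may now depend on $X$. Let $g_T$ be the density of the expected occupation measure after time $T$. Thus $g_T=\int_T^\infty p_v\,dv$ in the spatial case, and $g_T(v,x)=p_v(x)1_{v\ge T}$ in the space-time case.

### 4.1 The Green function along the path

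**Lemma 6.** *Each $g_T$, $T>0$, is bounded. Under the hypothesis of Theorem 1(a), $\sup g_T\to0$ as $T\to\infty$. For every $y$ and $\lambda>0$,*
$$P\Big(\inf_{0\le u<T}g(y+Y_u)<\lambda\,g_T(y)\Big)\le C\lambda^b. \tag{6}$$

*Proof.* Since $\psi>0$ off the origin, $\phi(T)\to0$. In the space-time case, the lemma follows from $g_T\le\phi(T)$ and Theorem 2.

In the spatial case, write $p_T=a+r$, where $a,r\ge0$, $a$ is continuous with compact support, and $\int r\le1/2$. Put
$$F=a*g+r*\int_0^Tp_v\,dv .$$
This function is bounded by (F1). The bounded function $G_S=\int_T^Sp_v\,dv$ satisfies $G_S\le F+r*G_S$, so $\sup G_S\le2\sup F$. Letting $S\to\infty$ shows that $g_T$ is bounded and that $g_T\le F+r*g_T$.

Under the hypothesis of (a), $F$ vanishes at infinity, by (F3) and the Riemann–Lebesgue lemma. Taking upper limits in the last inequality shows that $g_1$ vanishes at infinity. Since $g_{T+1}=g_1*p_T$ and $\sup p_T\to0$, we get $\sup g_T\to0$.

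Finally, $g(y+X_u)\ge\int_T^\infty p_{v+u}(y+X_u)\,dv$. Suppose $g_T(y)>0$. Apply Jensen's inequality to $x\mapsto x^{-b}$ and the probability measure $p_v(y)dv/g_T(y)$ on $[T,\infty)$. Theorem 2 then gives $E\sup_{u<T}\big(g_T(y)/g(y+X_u)\big)^b\le C$, which implies (6). ∎

We need two simple facts about $\mathcal C$:
$$\mathcal C(f1_{\{g>s\}})\le1/s,\qquad\operatorname{Cap}(O)\le\mathcal C(\infty\cdot1_O)\quad\text{for open }O. \tag{7}$$
The first holds because $s\int w\le\int wg=Uw(0)\le1$ for admissible $w$. For the second, take a compact $K\subset O$ and convolve $\mu_K$ with a probability density of small support. The result is admissible and has integral $\operatorname{Cap}(K)$.

Since $\{g>s\}$ is open, (7) gives $\operatorname{Cap}\{g>s\}\le1/s$. In particular $\{g=\infty\}$ has zero capacity; it also has zero measure. From (F2) and the Markov property at time $T$ we get
$$P(Y\text{ hits }B)\le s\operatorname{Cap}(B)\quad\text{for Borel }B\subset\{g\le s\}, \tag{8}$$
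$$P\big(g(Y_t)>s\text{ for some }t>T\big)\le s^{-1}\sup g_T. \tag{9}$$
Hitting always refers to positive times.

**Lemma 7.** *Almost surely, $\inf_{0<t\le T}g(Y_t)>0$ and $\sup_{t>T}g(Y_t)<\infty$ for every $T>0$. In case (a), $g(Y_t)\to0$ as $t\to\infty$. In case (b), $g(Y_t)\to\infty$ as $t\downarrow0$.*

*Proof.* Let $B_R$ be the closed ball of radius $R$. Apply (8) to $B_R\cap\{g\le s\}$ and let $s\downarrow0$. Since paths are locally bounded, this proves the first claim. The next two claims follow from (9) and Lemma 6.

If $g$ is unbounded, (F2) forces $\operatorname{Cap}\{0\}=0$. Hence $\operatorname{Cap}(B_R)\to0$ as $R\downarrow0$. Applying (8) with $s$ fixed and $R\downarrow0$ proves the last claim. ∎

Put $S_n=\{2^n<g\le2^{n+1}\}$ and $c_n=\mathcal C(f1_{S_n})$. Let $\mathcal N=\{n<0\}$ in case (a), and $\mathcal N=\{n\ge0\}$ in case (b).

The set function $B\mapsto\mathcal C(f1_B)$ is monotone and countably subadditive, and $c_n\le2^{-n}$. Therefore the capacity integral in Theorem 1 is finite if and only if
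$$\sum_{n\in\mathcal N}2^nc_n<\infty. \tag{10}$$
The same holds for sets, with $\operatorname{Cap}(A\cap S_n)$ in place of $c_n$.

### 4.2 Convergence of the series implies convergence of the integral

Lemma 1 gives $E[1\wedge I(f1_{S_n})]\le2^{n+2}c_n$. So under (10), a.s. the sum of $I(f1_{S_n})$ over all but finitely many $n\in\mathcal N$ is finite. By Lemma 7, $Y_t$ lies in the union of those $S_n$ for all large $t$ in case (a), and for all small $t>0$ in case (b). Hence the integral converges.

### 4.3 Convergence of the integral implies convergence of the series

*Step 1: test functions.* Choose $v_n$ admissible for $f1_{S_n}$ with $\int v_n\ge c_n/2$. Since $\int v_n\hat Uv_n=\int v_nUv_n\le\int v_n$, at least half the mass of $v_n$ lies in $\{\hat Uv_n\le2\}$. Put $w_n=\frac12v_n1\{\hat Uv_n\le2\}$. By (F1),
$$w_n\le f1_{S_n},\qquad Uw_n\le1,\qquad\hat Uw_n\le1,\qquad\int w_n\ge c_n/8 .$$

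Fix a finite subset of $\mathcal N$, and set $w_n=0$ for all other $n$. Put $w=\sum_nw_n$ and $m=EI(w)=\int wg$. Then $m\ge\sum_n2^n\int w_n$. So it suffices to bound $m$ independently of the finite subset. Assume $m>0$, and define a probability measure on pairs $(t,\omega)$ by
$$\mathsf P(dt,d\omega)=m^{-1}w(Y_t(\omega))\,dt\,P(d\omega).$$
Under $\mathsf P$, given $(t,Y_t)$, the path after time $t$ is an ordinary copy of the process.

*Step 2: the path does not fall through many levels.* In the space-time case, $g_t(Y_t)=g(Y_t)$. In the spatial case, the $\mathsf P$-law of $t$ given $Y_t=x$ is $p_t(x)dt/g(x)$, so $g_t(Y_t)/g(Y_t)$ is uniform on $(0,1)$. In both cases (6) gives
$$\mathsf P\Big(\inf_{t\le u<2t}g(Y_u)<\lambda^2g(Y_t)\Big)\le\lambda+C\lambda^b .$$
Hence there is an integer $H\ge 0$, independent of $w$, such that with $\mathsf P$-probability at least $3/4$,
$$g(Y_u)\ge2^{-H}g(Y_t)\quad\text{for all }t\le u<2t. \tag{11}$$

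*Step 3: the remaining levels contribute a bounded amount.* When $Y_t\in S_n$, put $Z=\sum_{k\ge n-H}\int_t^\infty w_k(Y_u)du$. By duality,
$$\begin{aligned}
m\,\mathsf EZ&=\sum_n\sum_{k\ge n-H}\int g\,w_n\,Uw_k\le\sum_k\sum_{n\le k+H}2^{n+1}\int w_k\,\hat Uw_n\\
&\le2^{H+2}\sum_k2^k\int w_k\le2^{H+2}m .
\end{aligned}$$
So $Z\le M:=2^{H+4}$ with $\mathsf P$-probability at least $3/4$. On the event (11), $\int_t^{2t}w(Y_u)du\le Z$. Therefore
$$\frac m2\le E\int_0^\infty w(Y_t)\,1\Big\{\int_t^{2t}w(Y_u)du\le M\Big\}\,dt\le\sum_{j\in\mathbb Z}E[M\wedge I_j(w)]. \tag{12}$$
For the last inequality, note that when $t\in[2^j,2^{j+1})$ the indicator forces $\int_t^{2^{j+1}}w(Y_u)du\le M$.

*Step 4: conclusion in case (b).* Since $w\le f$, the terms with $j<0$ in (12) have bounded sum, by (1) at $0+$. The other terms sum to at most
$$\int wg_1\le\sup g_1\sum_{n\ge0}2^{-n}<\infty .$$

*Step 5: conclusion in case (a).* The terms with $j\ge0$ have bounded sum by (1). The other terms sum to at most $\sum_{n<0}E\int_0^1w_n(Y_t)dt$.

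Fix $y_0$ with $g_1(y_0)>0$, and let $B=\{y:g(y_0+y)\ge\lambda\}$. Then
$$EI(w_n1_B)\le2^{n+1}\int_Bw_n\le2^{n+1}\lambda^{-1}Uw_n(-y_0)\le2^{n+1}\lambda^{-1}.$$
By (6), $Y$ enters $B^c$ before time $1$ with probability at most $C\lambda^b$. The strong Markov property and $Uw_n\le1$ therefore give
$$E\int_0^1w_n(Y_t)dt\le2^{n+1}\lambda^{-1}+C\lambda^b .$$
With $\lambda=2^{n/2}$, this is summable over $n<0$.

In both cases $m$ is bounded, so (10) holds. This proves the statements about integrals.

### 4.4 Sets

Suppose $\sum_{n\in\mathcal N}2^n\operatorname{Cap}(A\cap S_n)<\infty$. By (8) and Borel–Cantelli, a.s. only finitely many of the sets $A\cap S_n$, $n\in\mathcal N$, are hit. By Lemma 7, $A$ is avoided at all large times in case (a), and at all small times in case (b).

Conversely, suppose $A$ is not recurrent in case (a), or that $0$ is not regular for $A$ in case (b). By the zero-one law and Lemma 7, a.s. only finitely many of the sets $A\cap S_n$, $n\in\mathcal N$, are hit.

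Discard the index $n$ with $0\in S_n$, if there is one. Choose compact sets $F_n\subset A\cap S_n$ with $\operatorname{Cap}(F_n)\ge\frac12\operatorname{Cap}(A\cap S_n)$. By transience and quasi-left-continuity, the hitting probabilities of shrinking neighbourhoods of $F_n$ decrease to that of $F_n$. So there are bounded open sets $O_n$ with
$$F_n\subset O_n\subset\{g>2^n\},\qquad0\notin\overline{O_n},\qquad P(Y\text{ hits }O_n\text{ but not }F_n)\le2^{-|n|}.$$

Almost surely only finitely many $O_n$ are hit. Hence $O=\bigcup O_n$ is avoided at all large times and at all small times. Apply the result for integrals to $f=\infty\cdot1_O$. It gives $\sum_{n\in\mathcal N}2^n\mathcal C(f1_{\{g>2^n\}})<\infty$. By (7), $\sum_n2^n\operatorname{Cap}(F_n)<\infty$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 4

For any real Lévy process, the successive times at which it moves a distance at least $1$ form a renewal process. So the expected number of intervals $[n,n+1)$ visited by a fixed time $T$ is bounded, uniformly in the starting point.

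Suppose the functions $w_n$ live on disjoint intervals $[k_n,k_n')$ with integer endpoints, and satisfy $Uw_n\le1$. The strong Markov property then gives
$$\sup_x\sum_nE_x\int_0^Tw_n(X_t)\,dt\le C_T. \tag{13}$$

**(a)** The function $x\mapsto P_x(\int^\infty f(X_t)dt<\infty)$ is bounded and invariant under the semigroup. By the Choquet–Deny theorem it is constant almost everywhere. The singular part of the law of $X_{kT}$ has mass tending to $0$, so the function is constant everywhere.

We may therefore start $X$ from the uniform law $\rho$ on $[0,1)\cap\mathbb G$. By (F1) and (F3), the expected occupation measure then has a bounded density $u$, with $u(x)\to1/EX_1$ as $x\to+\infty$.

Write $f_n=f1_{[n,n+1)}$. Lemma 1 gives $E_\rho[1\wedge I(f_n)]\le2\sup u\cdot\mathcal C(f_n)$. Since $X_t\to\infty$, convergence of the series implies convergence of the integral.

Now suppose the series diverges. For each large $N$, choose a finite sum $w=\sum_{n\ge N}w_n$, with $w_n$ admissible for $f_n$ and $1\le\int w<\infty$. Write the law of $X_T$ as $a+r$, where $a$ has a bounded density with compact support and $r$ is a measure of mass less than $1$. The Markov property at $T$, (13) and (F1) give
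$$\sup Uw\le C_T+C\int w+\|r\|\sup Uw .$$
As $Uw$ is bounded, it follows that $Uw\le C_1\int w$, with $C_1\ge1$ independent of $w$.

Thus $w/(C_1\int w)$ is admissible for $f1_{[N,\infty)}$. By Lemma 1, $E_\rho[1\wedge I(f1_{[N,\infty)})]$ stays bounded away from $0$ as $N\to\infty$. If the integral converged a.s., this expectation would tend to $0$.

**(b)** Put $f_n=f1_{[2^n,2^{n+1})}$. Sufficiency again follows from Lemma 1 and $X_t\to\infty$.

For necessity, take a finite sum $w=\sum_nw_n$ with $w_n$ admissible for $f_n$. Define $m=EI(w)$ and $\mathsf P$ as in Section 4.3. The two halves of the path are exchangeable, so $\mathsf P(X_{t/2}\ge X_t/2)\ge1/2$. On this event, if $X_t\in[2^n,2^{n+1})$, monotonicity of the path gives
$$\int_{t/2}^tw(X_u)\,du\le Z:=\int_0^t(w_{n-1}+w_n)(X_u)\,du .$$
Also, $m\,\mathsf EZ=\sum_kEI\big(w_k\,U(w_k+w_{k+1})\big)\le2m$. Hence $\int_{t/2}^tw(X_u)du\le8$ with $\mathsf P$-probability at least $1/4$.

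As in (12), now integrating from the left end of each time block, we get $m/4\le\sum_jE[8\wedge I_j(w)]$. By (1) and (13), the right side is bounded independently of $w$. So $\sum_n\Gamma(f_n)<\infty$. ∎

## 6. Proof of Theorem 5

The process jumps at rate one by positive integers, so $g(x)$ is the probability of hitting $x$. We construct the possible jump sizes, called atoms, in stages $k\ge0$. Stage $k$ has total probability $q_k$, proportional to $8^{-k^2}$. Stage $0$ is the single atom $1$.

*Construction of stage $k\ge1$.* Put $L=4^k$. Since $\sum_{j>k}q_j\le q_k/(4L)$, with probability greater than $3/4$ there are $L$ jumps of stage $k$ before any jump of a later stage. Choose $n$ so that, with probability at least $1/2$, this happens within the first $n$ jumps. Call that event $F_k$.

Let $\pi$ be the minimum of $q_k$ and the probabilities of the earlier atoms. Let $z$ be the largest earlier atom. Choose a multiple $M$ of $8^k$ with $M>4L!\,\pi^{-n}$. Then choose an integer $N>n$ such that
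$$q_kN\ge1,\qquad(1-q_{k+1})^N\le M^{-L},$$
and such that $zN$ exceeds every element of the finite sets $A_j$, $j<k$, already constructed.

The atoms of stage $k$ are $zN,zN^2,\dots,zN^M$, each with probability $q_k/M$. The condition $q_kN\ge1$ makes the mean infinite. Declare a proportion $8^{-k}$ of these atoms *special*. Let $A_k$ be the set of sums of at most $n$ atoms of stages $\le k$, of which at most $L$ are of stage $k$, including at least one special atom of stage $k$. Put $A=\bigcup_kA_k$.

*$A$ is not recurrent.* By base-$N$ expansion, a sum of fewer than $N$ atoms of stages $\le k$ determines its multiset of stage-$k$ atoms. Outside an event of probability at most $M^{-L}$, one of the first $N$ jumps belongs to a later stage. After that jump, $A_k$ cannot be hit. Hence
$$P(X\text{ hits }A_k)\le L8^{-k}+M^{-L}\le2^{1-k}.$$
Each $A_k$ is finite, so $A$ is not recurrent, by Borel–Cantelli.

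*The Wiener integral diverges.* Let $x\in A_k$ contain $r$ atoms of stage $k$. Then
$$\pi^nM^{-r}\le g(x)\le r!\,M^{-r}+M^{-L}\le2L!\,M^{-r}.$$
The lower bound comes from a single path to $x$, and the upper bound from the uniqueness just noted. By the choice of $M$, points with different values of $r$ lie in different level sets $S_i$.

With probability at least $2^{-k-2}$, one of the first $L/2$ jumps of stage $k$ is special. This event is independent of $F_k$. When both occur, the path hits $A_k$ in at least $L/2$ different level sets. Since $g\le1$, for every $k$ we have
$$\sum_{i<0}P(X\text{ hits }A\cap S_i)\ge\tfrac12\cdot2^{-k-2}\cdot\tfrac L2=2^{k-4}.$$
So the sum is infinite. Inequality (8) holds for every transient lattice walk, by the last-exit decomposition. It gives $\sum_{i<0}2^i\operatorname{Cap}(A\cap S_i)=\infty$, and hence the Wiener integral diverges. ∎
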